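\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{var}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Exact conditions for regularity]{On exact conditions for regularity of functions of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Hidden Markov measures, $g$-measures, H\"older continuity, undecidability}
\subjclass{60J10, 37D35, 03D35}

\begin{abstract}
A function of a finite-state Markov chain is called regular if its law is a $g$-measure. Berghout and Verbitskiy derived regularity from the existence of a continuous disintegration of the Markov measure. We replace their condition by a necessary and sufficient one, and we characterize the existence of a H\"older continuous $g$-function by a finite inequality. We prove a sharp dichotomy: for a regular factor, either $g$ is H\"older continuous, or $\sum_{k<n}\var_k(\log g)\ge\log n-O(1)$. Finally, we show that regularity itself admits no finite test. For rational transition matrices it is undecidable, in fact $\Pi^0_3$-complete, and $g$ may be continuous without having a computable modulus of continuity.
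\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_n\}$ be a stationary Markov chain on a finite set $\A$, let $\pi$ map $\A$ onto another set $\B$, and put
\[
Y_n=\pi(X_n).
\]
The process $\{Y_n\}$ usually has infinite memory. It is called \emph{regular} if its law $\nu$ is a $g$-measure, which means that the conditional probability $\nu(y_0|y_1^\infty)$ has a positive continuous version $g$. The problem of recognizing regular functions of Markov chains goes back to Harris \cite{Harris} and Blackwell \cite{Blackwell}.

Berghout and Verbitskiy \cite{BV} gave two sufficient conditions for continuity of $g$. One is lumpability of the reversed chain. The other, their main result, is the existence of a continuous disintegration of the Markov measure over the fibres of $\pi$. They left open the problem of finding necessary and sufficient conditions. They also asked whether their two conditions cover all regular factors, and whether the $g$-function of a regular factor is always H\"older continuous. The present paper addresses these questions with three results.

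First, we identify two distributions of the hidden state when they make the same predictions about the observed process. Continuity of the disintegration \emph{after this identification} is necessary and sufficient for continuity of $g$ (Theorem \ref{thm:exact}). This step is elementary. It contains both conditions of \cite{BV}, and it applies to chains that satisfy neither.

Second, we show that $\nu$ has a positive H\"older continuous $g$-function if and only if an explicit inequality, involving finitely many products of matrices, holds for some $n$ (Theorem \ref{thm:holder}). Every other regular factor satisfies
\begin{equation}\label{eq:gapintro}
\sum_{k=0}^{n-1}\var_k(\log g)\ge\log n-O(1),
\end{equation}
and there is a chain with three states for which the sum equals $\log 2n$. So the dichotomy proposed in \cite{BV} is false as stated, but there is a gap: summable variations, and even $\var_n(g)=o(1/n)$, force exponential decay.

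Third, we show that no finite criterion exists beyond the H\"older class. For one fixed factor map, the set of rational transition matrices with a regular factor is $\Pi^0_3$-complete (Theorem \ref{thm:complete}). The same holds for the existence of a continuous disintegration. The three alternating quantifiers in the definition of uniform continuity therefore cannot be reduced.

After fixing the notation, we review earlier work in Section \ref{sec:known}. The three results are proved in Sections \ref{sec:exact}, \ref{sec:holder} and \ref{sec:complexity}, and Section \ref{sec:examples} contains examples.

\subsection{Notation}
Let $P$ be an irreducible stochastic matrix indexed by $\A$, with invariant distribution $p$. Put $d=|\A|$ and $p_*=\min_a p_a$. The stationary Markov measure is denoted by $\mu$, and its support by $\Omega\subset\A^{\Zp}$. We call $P$ \emph{compatible} with the subshift of finite type (SFT) $\Omega$. The left shift is $T$. A word $w$ has length $|w|$, and $[w]$ is the set of sequences beginning with $w$. The empty word is included in the set $\B^*$ of all words. We write $|x|_1$ for the $\ell^1$-norm of a vector, and
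\[
\var_n(\varphi)=\sup\{|\varphi(y)-\varphi(\tilde y)|:\ y_0^n=\tilde y_0^n\}.
\]

\subsection{Factor measures}
We apply $\pi$ coordinatewise and put $\Sigma=\pi(\Omega)$ and $\nu=\mu\circ\pi^{-1}$. As in \cite{BV}, we assume throughout that $\Sigma$ is an SFT given by a $0/1$ matrix indexed by $\B$. The measure $\nu$ has full support on $\Sigma$, so continuous functions that agree $\nu$-a.e.\ agree everywhere. A word $w$ is \emph{allowed} if $\nu[w]>0$, and then we write $\nu(u|w)=\nu[uw]/\nu[w]$.

A \emph{disintegration} of $\mu$ is a measurable family of probability measures $\mu_y$ on the fibres $\pi^{-1}(y)$ such that $\mu=\int\mu_y\,\nu(dy)$. It is a \emph{continuous measure disintegration} (CMD) if $y\mapsto\mu_y$ is weakly continuous.

\subsection{$g$-measures}
\begin{definition}
The measure $\nu$ has \emph{continuous conditional probabilities} if $\nu(y_0|y_1^\infty)$ agrees $\nu$-a.e.\ with a continuous function $g:\Sigma\to[0,1]$. If moreover $g>0$, then $\nu$ is a \emph{$g$-measure}, or \emph{regular}. If in addition $\var_n(g)$ decays exponentially, then $\nu$ is \emph{H\"older regular}.
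\end{definition}

A continuous function $g$ is a version of $\nu(y_0|y_1^\infty)$ exactly when
\begin{equation}\label{eq:consistent}
\int\varphi\,d\nu=\int\sum_{b:\,by\in\Sigma}g(by)\varphi(by)\,\nu(dy)\qquad\text{for all }\varphi\in C(\Sigma).
\end{equation}
For a word $u$, put $g_u(y)=\prod_{j<|u|}g(T^j(uy))$ if $uy\in\Sigma$, and $g_u(y)=0$ otherwise. This function is continuous because $\Sigma$ is an SFT. Iterating \eqref{eq:consistent} gives $\nu[uw]=\int_{[w]}g_u\,d\nu$.

\section{Known properties of factors of Markov measures}\label{sec:known}

\subsection{Linear representations and Markov factors}\label{sec:linear}
The following construction is classical; see \cite{BP,Beal}. The matrix $Q_{a,a'}=p_aP_{a,a'}/p_{a'}$ is column stochastic, and $Qp=p$. For $b\in\B$, let $Q_b$ be obtained from $Q$ by replacing the rows outside $\pi^{-1}(b)$ with zeros. For $w=w_0\dots w_{n-1}$ let $Q_w=Q_{w_0}\cdots Q_{w_{n-1}}$. Let $\ell_w(x)$ be the sum of the coordinates of $Q_wx$, and write $\ell$ when $w$ is empty. Then $\nu[w]=\ell_w(p)$. For allowed $w$, the vector
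\[
f_w=Q_wp/\nu[w]
\]
is the law of $X_0$ given $Y_0^{n-1}=w$, and
\begin{equation}\label{eq:bayes}
\ell_u(f_w)=\nu(u|w),\qquad Q_uf_w=\nu(u|w)f_{uw}.
\end{equation}
The last vector is understood to be $0$ if $uw$ is not allowed. Define
\[
W=\operatorname{span}\{Q_wp:w\in\B^*\},\qquad N=W\cap\bigcap_{u\in\B^*}\ker\ell_u,\qquad E=W/N .
\]
Words of length less than $d$ suffice in both definitions, since the subspaces given by words of length at most $k$ stop changing as soon as two consecutive ones agree. Both $W$ and $N$ are invariant under every $Q_b$. Hence $Q_u$ and $\ell_u$ are defined on $E$, and the $\ell_u$ with $|u|<d$ span the dual of $E$. We use the same symbol for a vector of $W$ and its class in $E$.

The matrices $Q_b$ acting on $E$ form the minimal linear representation of $\nu$. Holland \cite{Holland} proved that $\nu$ is $k$-step Markov if and only if $Q_u$ has rank at most one on $E$ for every $u$ of length $k$. Whether this happens for some $k$ is decidable \cite{BP}, and the optimal bound on $k$ is given in \cite{Beal}.

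\subsection{Sufficient conditions for regularity}
Harris \cite{Harris} proved H\"older regularity for $P>0$. After the work of Chazottes and Ugalde \cite{CU}, Yoo \cite{Yoo} extended this to all fibre mixing maps $\pi$; see also \cite{Piraino}. In \cite{BV} it is shown that fibre mixing implies the existence of a CMD, and that a CMD gives continuous conditional probabilities. Positivity of $g$ is asserted there as well. It does not follow from the existence of a CMD (see Section \ref{sec:positivity}), so we treat it as a separate condition.

Hong \cite{Hong} gave necessary conditions for a factor map to preserve the Gibbs property. Olivier and Thomas \cite{OT} analysed uniform projective convergence for products of $2\times2$ matrices, and Thomas \cite{Thomas} gave a sufficient condition for pointwise convergence in any dimension. Factors in which all states but one are merged are studied in \cite{CGG}. Yayama \cite{Yayama} obtained exact conditions for the Gibbs property with respect to a \emph{sequence} of functions, a notion that does not require continuous conditional probabilities. The lack of exact conditions for the usual Gibbs and weak Gibbs properties is noted in \cite{BCJP}.

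\subsection{Related results on matrix products}
The H\"older criterion of Section \ref{sec:holder} is modelled on the avalanche principle of Goldstein and Schlag \cite{GS}, and is related to the description of dominated cocycles in \cite{BG}. For equilibrium states of invertible $2\times2$ cocycles, B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM} determined the relations between domination, the quasi-Bernoulli property and H\"older potentials. Non-H\"older potentials caused by a Jordan block are known from Bernoulli convolutions \cite{FO}. We know of no earlier general lower bound such as \eqref{eq:gapintro}.

Boundedness of a finitely generated matrix semigroup is undecidable \cite{BT}. So is boundedness of the ratio of the word probabilities of two labelled Markov chains \cite{CKMP}. These are the results closest to Section \ref{sec:complexity}, but they do not concern continuity of conditional probabilities.

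\section{Reduced measure disintegrations}\label{sec:exact}

Let $\{\mu_y\}$ be any disintegration of $\mu$, and let $m(y)=(\mu_y[a])_{a\in\A}$. Then
\begin{equation}\label{eq:average}
f_w=\frac1{\nu[w]}\int_{[w]}m\,d\nu,\qquad m(y)=\lim_{n\to\infty}f_{y_0^n}\quad\nu\text{-a.e.},
\end{equation}
the second equality by martingale convergence. In particular $m(y)\in W$ a.e. We call its class $\bar m(y)\in E$ the \emph{reduced disintegration}. By \eqref{eq:bayes} and \eqref{eq:average},
\begin{equation}\label{eq:version}
\int_{[w]}\ell_u(\bar m)\,d\nu=\nu[uw]\qquad\text{for all }u,w.
\end{equation}
Condition (c) below is Blackwell's filtering recursion \cite{Blackwell}, written in $E$. Unobservable directions play a similar role in the theory of filter stability \cite{vH}.

\begin{theorem}\label{thm:exact}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\nu$ has continuous conditional probabilities.
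\item[(b)] $\bar m$ agrees $\nu$-a.e.\ with a continuous map $v:\Sigma\to E$.
\item[(c)] There is a continuous map $v:\Sigma\to E$ such that, for all $y\in\Sigma$ and $b\in\B$, one has $\ell(v(y))=1$, $\ell_b(v(y))\ge0$, and
\begin{equation}\label{eq:filter}
Q_bv(y)=\begin{cases}\ell_b(v(y))\,v(by)&\text{if }by\in\Sigma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
In this case the maps in {\rm(b)} and {\rm(c)} are unique and coincide,
\begin{equation}\label{eq:g}
g(y)=\ell_{y_0}(v(Ty)),\qquad g_u=\ell_u\circ v,
\end{equation}
and $\nu$ is the only probability measure satisfying \eqref{eq:consistent}. Moreover, $\nu$ is then regular if and only if
\begin{equation}\label{eq:nonnull}
\inf\{\nu(b|w):\ b\in\B,\ bw\text{ allowed}\}>0 .
\end{equation}
\end{theorem}

\begin{proof}
If (b) holds, then by \eqref{eq:version} the continuous function $\ell_{y_0}(v(Ty))$ is a version of $\nu(y_0|y_1^\infty)$. This gives (a).

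Assume (a). By \eqref{eq:version}, $\ell_u(\bar m)=g_u$ a.e.\ for every $u$. Since the $\ell_u$ span the dual of $E$, the map $\bar m$ has a continuous version $v$, and $\ell_u\circ v=g_u$ everywhere. This proves (b). If $by\in\Sigma$, then for every $u$
\[
\ell_u(Q_bv(y))=g_{ub}(y)=g(by)g_u(by)=\ell_b(v(y))\,\ell_u(v(by)).
\]
If $by\notin\Sigma$, then $g_{ub}(y)=0$ for every $u$. Hence $v$ satisfies (c).

Assume (c), and define $g(y)=\ell_{y_0}(v(Ty))$. This function is continuous and non-negative, and $\sum_{b:\,by\in\Sigma}g(by)=1$ because $\sum_b\ell_b=\ell$. Iterating \eqref{eq:filter} gives $\ell_u\circ v=g_u$. By the Schauder--Tychonoff theorem, some probability measure satisfies \eqref{eq:consistent} for this $g$. Let $\nu'$ be any such measure, and put $q=\int v\,d\nu'$. Then $\ell(q)=1$, and
\[
Qq=\int\sum_{b:\,by\in\Sigma}g(by)v(by)\,\nu'(dy)=q .
\]
Since $Q$ is irreducible, $\frac1n\sum_{k<n}Q^kx\to\ell(x)p$ in $\R^{\A}$, and hence also in $E$. Thus $q=p$, and
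\[
\nu'[u]=\int g_u\,d\nu'=\ell_u(q)=\nu[u]\qquad\text{for all }u.
\]
So $\nu'=\nu$, which proves (a) and the uniqueness of the measure. Since $\ell_u\circ v=g_u=\ell_u(\bar m)$ a.e., the map $v$ is the unique continuous version of $\bar m$.

Finally, if $bw$ is allowed and $|w|\ge1$, then $\nu(b|w)$ is the average of $g(by)$ over $y\in[w]$. These averages converge to $g$ as the cylinders shrink. Hence $\min g>0$ is equivalent to \eqref{eq:nonnull}.
\end{proof}

\begin{remark}
Both conditions of \cite[Corollary 3.3]{BV} are special cases of (b). If there is a CMD, then $m$ is continuous even before passing to the quotient. Lumpability of the reversed chain says that, for every $b$, the coefficient of $\ell_b$ at a state $a$ depends only on $\pi(a)$. By induction the same holds for every $\ell_u$, so $\bar m(y)$ depends only on $y_0$.
\end{remark}

\begin{lemma}\label{lem:cmd}
The measure $\mu$ admits a CMD if and only if $y\mapsto\mu_y(Z)$ has a continuous version for every cylinder $Z\subset\Omega$. This is the case if $\nu$ is regular and $m$ has a continuous version.
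\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the continuous versions are non-negative, additive in $Z$ and of total mass one almost everywhere, and hence everywhere. For the same reason, the version belonging to $[a_0^n]$ vanishes outside $[\pi(a_0^n)]$. They therefore define a weakly continuous family of probability measures on the fibres, which agrees a.e.\ with $\{\mu_y\}$.

For the second statement, let $\pi(a_0^n)=y_0^n$ and $k>n$. By the Markov property,
\[
\mu\bigl([a_0^n]\,\big|\,\pi^{-1}[y_0^k]\bigr)=\frac{Q_{a_0,a_1}\cdots Q_{a_{n-1},a_n}\,(f_{y_n^k})_{a_n}}{\nu(y_0^{n-1}|y_n^k)} .
\]
As $k\to\infty$, we have $f_{y_n^k}\to m(T^ny)$ a.e., and the denominator tends to the positive continuous function $g_{y_0^{n-1}}(T^ny)$.
\end{proof}

Theorem \ref{thm:exact} and Lemma \ref{lem:cmd} give a converse to the main theorem of \cite{BV}.

\begin{corollary}
If $N=\{0\}$, then $\nu$ is regular if and only if $\mu$ admits a CMD and \eqref{eq:nonnull} holds.
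\end{corollary}

\section{H\"older regularity}\label{sec:holder}

Give $E$ the quotient norm $\|x\|=\min_{z\in N}|x+z|_1$. For an allowed word $u$ put $\lambda_u=\ell_u/\nu[u]$. The coefficients of $\lambda_u$ are non-negative and $\lambda_u(p)=1$, so each of them is at most $1/p_*$. Thus
\begin{equation}\label{eq:bounds}
\|f_w\|\le1,\qquad|\lambda_u(x)|\le\|x\|/p_* .
\end{equation}
Define an operator on $E$ by
\[
R_ux=\frac{Q_ux}{\nu[u]}-\lambda_u(x)f_u .
\]
It vanishes exactly when $Q_u$ has rank one on $E$. For $n\ge1$ let
\[
\delta_n=\max_{\substack{|u|=n\\ u\text{ allowed}}}\|R_u\|,\qquad
\kappa_n=\min_{\substack{|u|=|w|=n\\ uw\text{ allowed}}}\frac{\nu[uw]}{\nu[u]\,\nu[w]} .
\]
The last ratio equals $\lambda_u(f_w)$, so $0<p_*\kappa_n\le1$. For regular $\nu$ we also put
\[
V_n=\sum_{k=0}^{n-1}\var_k(\log g).
\]

\begin{theorem}\label{thm:holder}
The following are equivalent.
\begin{enumerate}
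\item[(i)] $\nu$ is H\"older regular.
\item[(ii)] $6\delta_n<p_*\kappa_n^2$ for some $n\ge1$.
\item[(iii)] $\nu$ is regular and $\inf_n\kappa_n>0$.
\item[(iv)] $\nu$ is regular and $\inf_n(V_n-\log n)=-\infty$.
\end{enumerate}
\end{theorem}

Condition (ii) presupposes neither continuity nor positivity of $g$. The proof uses the projective maps
\begin{equation}\label{eq:Phi}
\Phi_u(x)=\frac{Q_ux}{\ell_u(x)}=f_u+\frac{R_ux}{\lambda_u(x)},
\end{equation}
defined when $\lambda_u(x)>0$. Subtracting two instances of \eqref{eq:Phi} gives
\[
\Phi_u(x)-\Phi_u(x')=\frac{R_u(x-x')-\lambda_u(x-x')\,(\Phi_u(x')-f_u)}{\lambda_u(x)} .
\]
Hence, for $|u|=n$,
\begin{equation}\label{eq:lip}
\|\Phi_u(x)-\Phi_u(x')\|\le\frac{\delta_n+\|\Phi_u(x')-f_u\|/p_*}{\lambda_u(x)}\,\|x-x'\| .
\end{equation}
Only the first power of $\lambda_u(x)$ appears here, and this is what gives the sharp constant in \eqref{eq:gapintro}.

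\begin{lemma}\label{lem:estimates}
Let $\nu$ be regular, and let $v$ be the map of Theorem \ref{thm:exact}. For $n\ge1$ let $\omega_n$ be the largest diameter of a set $v([u])$ with $|u|=n$. There is a constant $C$ such that, for all $n\ge1$ and all $u,y$ with $|u|=n$ and $uy\in\Sigma$,
\[
\|v(uy)-f_u\|\le\omega_n,\qquad\delta_n\le C\omega_n,\qquad\omega_n\le C\var_n(\log g),\qquad\lambda_u(v(y))\ge e^{-V_n}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:average}, $f_u$ lies in the convex hull of $v([u])$, and so does $f_{ut}$ whenever $ut$ is allowed. This gives the first bound. Next,
\[
R_uf_t=\lambda_u(f_t)(f_{ut}-f_u)
\]
if $ut$ is allowed, and $R_uf_t=0$ otherwise. So $\|R_uf_t\|\le\omega_n/p_*$. A fixed finite family of vectors $f_t$ spans $E$, and the second bound follows.

Let $y,y'$ have the same first $n$ symbols, and let $|s|<d$. Then $sy\in\Sigma$ if and only if $sy'\in\Sigma$. In that case $T^j(sy)$ and $T^j(sy')$ agree in the coordinates $0,\dots,n$ for each $j<|s|$. Since $g\le1$,
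\[
|\ell_s(v(y)-v(y'))|=|g_s(y)-g_s(y')|\le d\var_n(g)\le d\var_n(\log g).
\]
These functionals span the dual of $E$, which gives the third bound.

Finally, if $uy\in\Sigma$, then $g_u(y')\le e^{V_n}g_u(y)$ for every $y'\in\Sigma$. Integrating over $y'$ gives $\nu[u]\le e^{V_n}\ell_u(v(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Assume (i). Then $V_n$ is bounded, so (iv) holds. Averaging the last bound of Lemma \ref{lem:estimates} over $y\in[w]$ gives $\kappa_n\ge e^{-V_n}$, so (iii) holds. Condition (iii) implies (ii), since $\delta_n\le C\omega_n\to0$.

\smallskip
(ii)$\Rightarrow$(i). Fix $n$ as in (ii), and write $\delta=\delta_n$, $\kappa=\kappa_n$ and $\theta=6\delta/(p_*\kappa^2)<1$. Call a word of length $n$ a block. We claim that for every allowed concatenation of blocks $z=u_1\cdots u_k$ with $k\ge1$,
\begin{equation}\label{eq:claim}
\|f_z-f_{u_1}\|\le\frac{2\delta}{\kappa},\qquad\lambda_u(f_z)\ge\frac\kappa2\quad\text{for every block $u$ with $uz$ allowed}.
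\end{equation}
The first inequality is trivial for $k=1$. For any $k$ it implies the second, because
\[
\lambda_u(f_z)\ge\lambda_u(f_{u_1})-\frac{2\delta}{p_*\kappa}\ge\kappa-\frac\kappa3 .
\]
The second inequality for $k$ implies the first for $k+1$, by \eqref{eq:bounds}, \eqref{eq:Phi} and $f_{uz}=\Phi_u(f_z)$. This proves the claim.

Let $z,z'$ be non-empty concatenations of blocks, and let $u$ be a block with $uz$ and $uz'$ allowed. By \eqref{eq:lip}, \eqref{eq:claim} and $p_*\kappa\le1$,
\[
\|f_{uz}-f_{uz'}\|\le\frac2\kappa\Bigl(\delta+\frac{2\delta}{p_*\kappa}\Bigr)\|f_z-f_{z'}\|\le\theta\,\|f_z-f_{z'}\| .
\]
Consequently $\|f_z-f_{z'}\|\le2\theta^{k-1}$ whenever two allowed concatenations share their first $k$ blocks. So $f_{y_0^{kn-1}}$ converges uniformly in $E$, as $k\to\infty$, to a map $v$ with exponentially decaying variations. By \eqref{eq:average}, $v=\bar m$ a.e. Theorem \ref{thm:exact} shows that $g(y)=\ell_{y_0}(v(Ty))$ is a version of the conditional probabilities, and its variations decay exponentially.

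It remains to prove positivity. If $by\in\Sigma$, choose a block $u$ ending in $b$ with $uy\in\Sigma$. By \eqref{eq:claim},
\[
\nu(b|y_0^{kn-1})\ge\nu(u|y_0^{kn-1})\ge\kappa\,\nu[u]/2
\]
for all $k\ge1$. Letting $k\to\infty$ gives $g(by)>0$.

\smallskip
(iv)$\Rightarrow$(i). For regular $\nu$, equation \eqref{eq:filter} gives $v(uy)=\Phi_u(v(y))$ whenever $uy\in\Sigma$. Apply \eqref{eq:lip} to $x=v(y)$ and $x'=v(y')$, where $y$ and $y'$ share their first $k$ symbols. By Lemma \ref{lem:estimates} there is a constant $C'>0$ such that
\[
\omega_{n+k}\le C'e^{V_n}\var_n(\log g)\;\omega_k\qquad\text{for all }n,k\ge1 .
\]
Suppose the factor in front of $\omega_k$ is smaller than $1$ for some $n$. Then the non-increasing sequence $\omega_k$ decays exponentially, and (i) follows from \eqref{eq:g}. Otherwise, for every $n\ge1$,
\[
e^{V_{n+1}}-e^{V_n}\ge e^{V_n}\var_n(\log g)\ge1/C' .
\]
Then $e^{V_n}\ge1+(n-1)/C'$, which contradicts (iv).
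\end{proof}

\begin{corollary}\label{cor:gap}
A regular factor of a Markov measure is either H\"older regular or satisfies \eqref{eq:gapintro}. In particular, it is H\"older regular if $g$ has summable variations, or if
\[
\limsup_{n\to\infty}\,n\var_n(\log g)<1 .
\]
\end{corollary}

\begin{remark}\label{rem:semi}
For rational $P$, the unit ball of $E$ is a rational polytope, so $\delta_n$ and $\kappa_n$ are rational numbers that can be computed exactly. Testing (ii) for $n=1,2,\dots$ is therefore a procedure that halts precisely when $\nu$ is H\"older regular. The special case $\delta_n=0$ is Holland's condition.
\end{remark}

\section{Undecidability of regularity}\label{sec:complexity}

A set of integers is $\Pi^0_3$ if it has the form $\{n:\forall i\,\exists j\,\forall k\ \mathcal R(n,i,j,k)\}$ with $\mathcal R$ decidable. It is $\Pi^0_3$-\emph{complete} if, in addition, every $\Pi^0_3$ set is its preimage under a computable map. Such a set remains undecidable given an oracle for the halting problem, and it has no description of the form $\exists\forall\exists$.

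\begin{theorem}\label{thm:complete}\leavevmode
\begin{enumerate}
\item[(i)] There are a primitive SFT $\Omega$ and a one-block map $\pi$ from $\Omega$ onto a full shift such that each of the following properties of a rational stochastic matrix compatible with $\Omega$ is $\Pi^0_3$-complete: $\nu$ is regular; $\nu$ has continuous conditional probabilities; $\mu$ admits a CMD.
\item[(ii)] There are a rational primitive matrix $P$ and a map $\pi$ such that $\nu$ is regular and $\mu$ admits a CMD, but $\var_n(g)$ is not bounded above by any computable sequence of rationals tending to $0$.
\end{enumerate}
\end{theorem}

The proof passes from Markov chains to products of matrices, then to quotients of series, and finally to exponential Diophantine equations. All constructions are effective when the data are rational. Limits of functions of a word are taken as the length of the word tends to infinity.

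\subsection{Chains with resets}
Let $\Cc$ be a finite alphabet, and let $I$ be a finite set with a distinguished element $*$, whose basis vector is $e_*$. Suppose we are given non-negative $I\times I$ matrices $B_c$, $c\in\Cc$, and a non-negative vector $\xi$ with $\xi_*>0$. For $w\in\Cc^*$ put
\[
x(w)=B_w\xi,\qquad\rho(w)=1-\frac{x_*(w)}{|x(w)|_1},
\]
where $B_w=B_{w_0}\cdots B_{w_{|w|-1}}$. We call the data \emph{admissible} if $B_ce_*=e_*$ for all $c$, and $\inf_w\rho(w)=0$.

\begin{lemma}\label{lem:reset}
From admissible data one can construct a primitive Markov chain and a one-block map onto a full shift with the following properties.
\begin{enumerate}
\item If $\rho(w)\to0$, then $\nu$ is regular, $\mu$ admits a CMD, and $\var_n(g)\le C\sup_{|w|\ge n}\rho(w)$ for a constant $C$.
\item If $\nu$ has continuous conditional probabilities, then $\rho(w)\le6\var_{|w|}(g)$ for all $w\in\Cc^*$.
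\end{enumerate}
The pair $(\Omega,\pi)$ depends only on which entries of the data are zero.
\end{lemma}

\begin{proof}
Normalize $|\xi|_1=1$, and let $\B=\Cc\cup\{r,r'\}$ with two new \emph{reset} letters. Choose $\varepsilon>0$ so that all column sums of $\varepsilon\sum_cB_c$ are at most $1/3$, and put $D_c=\varepsilon B_c$ for $c\in\Cc$. Let column $j$ of $D_r$ be $\xi/3$ if $j=*$, and $\xi/6$ otherwise. Let column $j$ of $D_{r'}$ be $\beta_j\xi$, where $\beta_j\ge1/3$ is chosen to make $\sum_{b\in\B}D_b$ column stochastic.

Consider the chain on $\B\times I$ that moves from $(b',j)$ to $(b,i)$ with probability $Q_{(b,i),(b',j)}=(D_b)_{ij}$. Every state leads to $(r,*)$ in one step. So the restriction of $Q$ to the set $\A$ of states reachable from $(r,*)$ is primitive. Let $p$ be its invariant distribution, and put $P_{a,a'}=Q_{a,a'}p_{a'}/p_a$ and $\pi(b,i)=b$. Then $Q$ is the matrix associated with $P$ in Section \ref{sec:linear}. Since $(D_b)_{**}>0$ for every $b$, the image $\Sigma$ is the full shift on $\B$.

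The $I$-marginal of $Q_zp$ is $D_z\bar p$, where $\bar p$ is the $I$-marginal of $p$. The ranges of $D_r$ and $D_{r'}$ are spanned by $\xi$. Hence, if $z$ begins with $w\in\Cc^*$ followed by a reset letter, the $I$-marginal of $f_z$ is $\hat x(w)=x(w)/|x(w)|_1$. Put $\eta(y)=\hat x(w)$ for every $y\in\Sigma$ that begins in this way, and put $\eta(y)=e_*$ for $y\in\Cc^{\Zp}$. The set $\Cc^{\Zp}$ is $\nu$-null, since each step produces a reset with probability at least $2/3$. Therefore, almost everywhere,
\[
m(y)=e_{y_0}\otimes\eta(y),\qquad\nu(y_0|y_1^\infty)=|D_{y_0}\eta(Ty)|_1 .
\]

(1) We have $|\hat x(w)-e_*|_1=2\rho(w)$. So if $y$ and $y'$ share their first $n$ symbols, then either $\eta(y)=\eta(y')$, or both vectors are within $2\sup_{|w|\ge n}\rho(w)$ of $e_*$. Thus $\eta$ is continuous, and $g(y)=|D_{y_0}\eta(Ty)|_1$ satisfies the stated bound. It is positive, because $\eta_*>0$ everywhere and $(D_b)_{**}>0$. Lemma \ref{lem:cmd} provides the CMD.

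(2) A continuous version $g$ must equal $\frac13-\frac16\rho(w)$ on the cylinder $[rwr]$. Comparing $[rwr]$ with $[rwzr]$ gives
\[
\rho(w)\le\rho(wz)+6\var_{|w|}(g)\qquad\text{for all }z\in\Cc^*.
\]
Choose words $z_k$ with $\rho(z_k)\to0$. Then $B_w\hat x(z_k)\to B_we_*=e_*$, so $\rho(wz_k)\to0$.
\end{proof}

\subsection{Quotients of series}
By a \emph{series} we mean a function of words of the form $\varphi(w)=\alpha U_w\zeta$, where the row vector $\alpha$, the matrices $U_c$ and the column vector $\zeta$ have non-negative rational entries. Direct sums and tensor products show that sums and pointwise products of series are series. The number $t$ of occurrences of a given letter is a series, given by a unipotent $2\times2$ matrix. So is $\tau^t$ for rational $\tau>0$.

\begin{lemma}\label{lem:quotient}
From strictly positive series $\gamma$ and $h$ on $\Cc_0^*$ one can construct admissible data over $\Cc=\Cc_0\cup\{s\}$ with the following properties.
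\begin{enumerate}
\item If $\gamma/h\to\infty$, then $\rho\to0$.
\item For every $w\in\Cc_0^*$ there is $k\ge1$ with $\rho(s^kw)\ge\bigl(1+5\gamma(w)/h(w)\bigr)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the matrices and the column vectors of both series by the same small positive rational. This does not change $\gamma/h$. Taking the direct sum of the representation of $h$ and the tensor square of that of $\gamma$, we may thus assume that
\[
h(w)=\alpha U_w\zeta_0,\qquad\gamma(w)^2=\alpha'U_w\zeta_0,\qquad\gamma(w)\le2^{-|w|},\qquad|U_w\zeta_0|_1\to0 .
\]
Write vectors as $(G;\zeta;a,H,b,J)$, where $G$ is the coordinate $*$ and the last four coordinates are scalars. Let $\xi=(1;\zeta_0;0,0,0,0)$ and
\begin{align*}
B_c(G;\zeta;a,H,b,J)&=(G;\,U_c\zeta;\,0,0,0,0),\qquad c\in\Cc_0,\\
B_s(G;\zeta;a,H,b,J)&=(G+b'+2J;\,0;\,a',\,H+a',\,b',\,J+b'),
\end{align*}
where $a'=a+\alpha\zeta$ and $b'=b+\alpha'\zeta$. These linear maps are non-negative and fix $e_*$.

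For $w\in\Cc_0^*$ we have $x(w)=(1;U_w\zeta_0;0,0,0,0)$, so $\rho\to0$ along such words. If a word contains $cs$ for some $c\in\Cc_0$, then its vector $x$ is a multiple of $e_*$, and $\rho=0$. In particular the data are admissible.

Every remaining word has the form $s^kw$ with $k\ge1$ and $w\in\Cc_0^*$. Write $h=h(w)$ and $\gamma=\gamma(w)$. By induction on $k$,
\[
x(s^kw)=(1+\gamma^2k^2;\,0;\,h,\,hk,\,\gamma^2,\,\gamma^2k),
\]
and therefore
\begin{equation}\label{eq:odds}
\frac{\rho(s^kw)}{1-\rho(s^kw)}=\frac{(h+\gamma^2)(1+k)}{1+\gamma^2k^2}.
\end{equation}
Since $1+k\le2k$ and $1+\gamma^2k^2\ge2\gamma k$, this is at most $h/\gamma+\gamma$ for all $k$. For fixed $w$ it tends to $0$ as $k\to\infty$. So if $\gamma/h\to\infty$, it exceeds a given positive number for only finitely many pairs $(k,w)$. This proves (1).

For $k=\lceil1/\gamma\rceil$ we have $1\le\gamma k\le2$, so \eqref{eq:odds} is at least $h/(5\gamma)$. This proves (2).
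\end{proof}

\subsection{Exponential Diophantine equations}
An \emph{exponential polynomial} in $t=(t_0,\dots,t_q)$ is a polynomial in $t_0,\dots,t_q,2^{t_0},\dots,2^{t_q}$ with non-negative integer coefficients. We need Matiyasevich's theorem on single-fold representations.

\begin{theorem}[\cite{Mat}; see also \cite{JM}]\label{thm:mat}
For every recursively enumerable set $S\subset\Zp^k$ there are polynomials $F,F'$ with non-negative integer coefficients such that the equation
\[
F(a,z_1,\dots,z_l,2^{z_1},\dots,2^{z_l})=F'(a,z_1,\dots,z_l,2^{z_1},\dots,2^{z_l})
\]
has exactly one solution $z\in\Zp^l$ if $a\in S$, and none if $a\notin S$.
\end{theorem}

Adding $1$ to both sides, we may assume that the constant terms are positive. Series cannot be subtracted, so we shall detect the equality $F=F'$ through the inequality $F^2+F'^2\ge2FF'$ and amplify the gap by repetition. Amplification by repeating a certificate is a familiar device for probabilistic automata \cite{CL}.

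\begin{lemma}\label{lem:dioph}
From exponential polynomials $F,F'$ in $t=(t_0,\dots,t_q)$ with positive constant terms one can construct strictly positive series $\gamma,h$ with the following properties.
\begin{enumerate}
\item If $F(t)=F'(t)$ has finitely many solutions in $\Zp^{q+1}$ for each value of $t_0$, then $\gamma/h\to\infty$.
\item For every solution $t$ there is a word $w$ with $|w|\ge|t|_1$ and $\gamma(w)/h(w)=t_0+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\D=\{0,\dots,q\}$. For $u\in\D^*$ let $t_i(u)$ be the number of occurrences of $i$ in $u$. Then $F(u):=F(t(u))$ and $F'(u):=F'(t(u))$ are series with positive integer values. We call $u$ a solution if $F(u)=F'(u)$. Both $t_i(u)$ and $2^{t_i(u)}$ are at most $2^{|u|}$, so we can compute an integer $\Lambda\ge2$ with $2F(u)F'(u)\le\Lambda^{|u|+1}$ for all $u$. Put
\[
L(u)=\Lambda^{2|u|+2},\qquad\sigma(u)=\frac{F(u)^2+F'(u)^2}{2F(u)F'(u)}=1+\frac{(F(u)-F'(u))^2}{2F(u)F'(u)} .
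\]
Then $\sigma(u)=1$ if $u$ is a solution, and $\sigma(u)\ge1+L(u)^{-1/2}$ otherwise.

Let $\Cc_0=\D\cup\{\#\}$. Every $w\in\Cc_0^*$ can be written uniquely as $u_1\#u_2\#\cdots\#u_M$ with $M\ge1$ and $u_j\in\D^*$. If $\varphi(u)=\alpha U_u\zeta_0$ is a series on $\D^*$, then $\prod_j\varphi(u_j)$ and $\sum_j\varphi(u_j)$ are series on $\Cc_0^*$. For the product, take $U_\#=\zeta_0\alpha$. For the sum, use vectors $(S,\zeta,c)$ with initial value $(0,\zeta_0,1)$ and output $S+\alpha\zeta$. A letter $i\in\D$ sends $(S,\zeta,c)$ to $(S,U_i\zeta,c)$, and $\#$ sends it to $(S+\alpha\zeta,c\zeta_0,c)$. In particular $M$ is a series. Now define
\[
\Gamma(w)=\prod_{j=1}^M\sigma(u_j)+\sum_{j=1}^M\frac1{L(u_j)}+\frac1{M^2}\sum_{j=1}^ML(u_j)+\frac1M\sum_{j=1}^Mt_0(u_j),
\]
and put $h(w)=M^2\prod_j2F(u_j)F'(u_j)$ and $\gamma=h\Gamma$. Both $L$ and $1/L$ are series, and $h$ clears the remaining denominators. So $h$ and $\gamma$ are strictly positive series.

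If $u$ is a solution, let $w$ consist of $M=L(u)$ copies of $u$. Then $\Gamma(w)=3+t_0(u)$, which proves (2).

To prove (1), suppose that $\Gamma(w)\le K$ for infinitely many words $w$. For these words $L(u_j)\le KM^2$ for all $j$. Hence only finitely many of them have a given $M$, and $M$ is unbounded. Apply Markov's inequality to the last three terms of $\Gamma$. Each of the conditions
\[
L(u_j)\ge\frac M{4K},\qquad L(u_j)\le4KM,\qquad t_0(u_j)\le4K
\]
fails for at most $M/4$ indices $j$, so all three hold for at least $M/4$ indices. If none of the corresponding words $u_j$ is a solution, then
\[
K\ge\prod_j\sigma(u_j)\ge\bigl(1+(4KM)^{-1/2}\bigr)^{M/4},
\]
which is false for large $M$. Thus there are solutions $u$ with $t_0(u)\le4K$ and with $L(u)$, and hence $|t(u)|_1$, arbitrarily large. So some value of $t_0$ has infinitely many solutions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}
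We first check that the three properties are $\Pi^0_3$. By martingale convergence, a bounded measurable function on $\Sigma$ has a continuous version if and only if its averages over the cylinders $[y_0^n]$ form a uniformly Cauchy sequence. For $\nu(y_0|y_1^\infty)$ and for $\mu_y(Z)$, with $Z$ a cylinder, these averages are rational numbers computable from $P$. The Cauchy condition has the form $\forall\exists\forall$. This form is preserved if we quantify over all $Z$, as in Lemma \ref{lem:cmd}, or if we add the $\exists\forall$ condition \eqref{eq:nonnull}.

Now fix a $\Pi^0_3$-complete set $\mathcal P=\{n\ge1:\forall i\,\exists j\,\forall k\ \mathcal R(n,i,j,k)\}$. The set
\[
S=\{(n,t_0,t_1):\ \text{for every }j\le t_1\text{ there is }k\text{ for which }\mathcal R(n,t_0,j,k)\text{ fails}\}
\]
is recursively enumerable. For $n\ge1$, we have $n\in\mathcal P$ if and only if for each $t_0$ there are only finitely many $t_1$ with $(n,t_0,t_1)\in S$. Apply Theorem \ref{thm:mat} to $S$, call the unknowns $t_2,\dots,t_q$, and substitute the value of $n$. This gives exponential polynomials $F_n,F'_n$. Since the representation is single-fold, $n\in\mathcal P$ if and only if $F_n(t)=F_n'(t)$ has finitely many solutions for each value of $t_0$.

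Apply Lemmas \ref{lem:dioph}, \ref{lem:quotient} and \ref{lem:reset} in turn to obtain a rational matrix $P_n$. If $n\in\mathcal P$, then by the first parts of the lemmas $\nu$ is regular and $\mu$ admits a CMD. By their second parts, whenever $\nu$ has continuous conditional probabilities,
\begin{equation}\label{eq:solution}
6\var_{|t|_1}(g)\ge\frac1{5t_0+16}\qquad\text{for every solution }t.
\end{equation}
If $n\notin\mathcal P$, there are solutions with a fixed $t_0$ and unbounded $|t|_1$, so \eqref{eq:solution} is incompatible with continuity of $g$. In that case all three properties fail, since a CMD would give continuous conditional probabilities by Theorem \ref{thm:exact}.

The same monomials occur in $F_n$ for all $n\ge1$, and likewise in $F_n'$. The first two constructions use only sums and products of non-negative numbers, together with positive scaling factors. So the dimensions and zero patterns of the admissible data do not depend on $n$. By Lemma \ref{lem:reset}, neither does $(\Omega,\pi)$. This proves (i).

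For (ii) we follow the argument by which non-effective bounds are obtained in \cite{Mat}. Apply Theorem \ref{thm:mat} to an undecidable recursively enumerable set $S\subset\Zp$, with parameter $t_0$, and then apply the three lemmas. Each value of $t_0$ has at most one solution, so $\nu$ is regular and $\mu$ admits a CMD. Suppose that $\var_n(g)\le\varepsilon_n$ for a computable sequence of rationals $\varepsilon_n\to0$. Given $t_0$, we can find $n$ with $6\varepsilon_n<1/(5t_0+16)$. By \eqref{eq:solution}, any solution with this value of $t_0$ has $|t|_1<n$. A finite search then decides whether $t_0\in S$, a contradiction.\qed

\section{Examples}\label{sec:examples}

\subsection{The gap is sharp}\label{sec:sharp}
Let $\A=\{0,1,2\}$, $\pi(0)=r$, $\pi(1)=\pi(2)=c$, and
\[
P=\begin{pmatrix}\frac12&\frac12&0\\[2pt]\frac12&\frac14&\frac14\\[2pt]\frac34&0&\frac14\end{pmatrix}.
\]
Here $\Sigma$ is the full shift. For $n\ge1$ we have $\nu[c^nr]=\nu[rc^n]=\frac12p_0\,n\,4^{1-n}$. The letter $r$ has a single preimage, so the symbols after it do not affect the conditional probabilities. Hence
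\[
g(cr\ldots)=\tfrac12,\qquad g(c\,c^nr\ldots)=\frac{n+1}{4n}\quad(n\ge1),\qquad g(c^\infty)=\tfrac14,\qquad g(ry)=1-g(cy)
\]
defines a positive continuous version. One finds $\var_0(\log g)=\log2$ and $\var_n(\log g)=\log(1+1/n)$ for $n\ge1$, so $V_n=\log2n$. This factor is regular but not H\"older regular. It shows that \eqref{eq:gapintro} and the constant $1$ in Corollary \ref{cor:gap} are optimal.

\subsection{Power laws}
Let $0<\beta\le1$. The constructions of Lemmas \ref{lem:reset} and \ref{lem:quotient} work equally well with real entries. Apply them with $\Cc_0=\{c\}$, $\gamma(c^j)=2^{-j}$ and $h=\gamma^{1+\beta}$; no rescaling is needed. Up to a factor between $1$ and $4$, the expression \eqref{eq:odds} equals $\gamma^{1+\beta}k/(1+\gamma^2k^2)$. This is at most $\min(k^{-\beta},\gamma^\beta)$, and it equals $k^{-\beta}/2$ when $k=1/\gamma$. By Lemma \ref{lem:reset}, the factor is regular and $\var_n(g)\asymp n^{-\beta}$. Together with Corollary \ref{cor:gap}, this shows that a rate $n^{-\beta}$ occurs for a regular factor if and only if $0<\beta\le1$.

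\subsection{A regular factor with neither lumpability nor a CMD}
In \cite[Section 5.1]{BV} there is a primitive chain with four states whose factor is Markov, and for which $m$ has no continuous version. Take its independent product with the chain of Section \ref{sec:sharp}, and the product of the two factor maps. The $g$-function is the product of the two $g$-functions, so the factor is regular. It is not Markov, so the reversed chain is not lumpable. There is no CMD either: taking the first marginal of a continuous $m$ and integrating over the second observed sequence would give a continuous $m$ for the four-state chain. Thus the two conditions of \cite{BV} are not exhaustive.

\subsection{A CMD does not imply positivity}\label{sec:positivity}
Let the states $0,0',1,2$ have labels $r,r',c,c$, and let
\[
P=\begin{pmatrix}\frac13&\frac13&\frac13&0\\[2pt]\frac13&\frac13&0&\frac13\\[2pt]\frac14&\frac14&\frac14&\frac14\\[2pt]\frac38&\frac38&0&\frac14\end{pmatrix}.
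\]
Again $\Sigma$ is a full shift. Given $y$, the hidden paths over different maximal runs of $c$ are independent. Over a run preceded by $r'$, the path stays in state $2$. Over any other run, of length $n$, it has the form $1^j2^{n-j}$, and each value of $j$ has probability $O(1/n)$. Assign to an infinite run the path $2^\infty$ in the first case and $1^\infty$ in the second. This gives a CMD. Nevertheless,
\[
\nu(r'|c^n)=\frac{p_{0'}}{3(np_1+p_2)}\to0,
\]
so the continuous function $g$ vanishes at $r'c^\infty$. Hence \eqref{eq:nonnull} cannot be omitted.

\section{Conclusions and final remarks}

A factor of a Markov measure is regular exactly when its reduced disintegration is continuous and \eqref{eq:nonnull} holds. The regular factors fall into two classes, separated by the gap \eqref{eq:gapintro}. In the first class memory decays exponentially, and membership always has a finite certificate. In the second the decay may admit no computable bound, and by Theorem \ref{thm:complete} no finite certificate of regularity exists in general.

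We leave two questions open. H\"older regularity is semi-decidable by Remark \ref{rem:semi}, but we do not know whether it is decidable. We also do not know whether every regular factor that is not H\"older regular satisfies $\var_n(g)\ge c/n$ for some $c>0$ and all $n$; the bound \eqref{eq:gapintro} gives this only on average.

\end{document}
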